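\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathcal N}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\d}{\delta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Bourgain's discretization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional normed space and let $Y$ be a Banach space. By a
theorem of Bourgain, if an $e^{-(2D)^{Cn}}$-net in the unit ball of $X$ embeds
into $Y$ with distortion $D$, then $X$ embeds linearly into $Y$ with distortion
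at most $2D$. We give a short elementary proof of this theorem, in its almost
isometric form and for arbitrary targets. The proof repeatedly subdivides a cube
that has one coordinate for each point of a net in the unit sphere of $X$. It
needs neither an almost extension theorem nor the Poisson semigroup. We also
give a short proof of the polynomial bound of Giladi, Naor and Schechtman for
$L_p$ targets.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces below are real, and $B_X$ and $S_X$ stand for the closed unit
ball and the unit sphere of $X$. For a metric space $(A,d)$ and a Banach space
$Y$, write $c_Y(A)$ for the infimum of the numbers $D\ge 1$ such that some
$f:A\to Y$ obeys $d(x,y)/D\le \|f(x)-f(y)\|_Y\le d(x,y)$ for all $x,y\in A$.
A $\d$-net in $A$ is a $\d$-separated subset that is maximal under inclusion, so
every point of $A$ lies within distance $\d$ of it. When $X$ is finite
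dimensional, the distortion $c_Y(X)$ is almost attained on every sufficiently
fine net in $B_X$. This phenomenon was discovered by Ribe~\cite{Ribe}, and
Heinrich and Mankiewicz~\cite{HM} later explained it through ultrapowers and
weak$^*$ differentiation; see~\cite{BL} for both approaches. The first explicit
estimate of the required mesh is due to Bourgain~\cite{Bou}. We state it using
the terminology of Giladi, Naor and Schechtman~\cite{GNS}.

\begin{definition}[Discretization modulus]
Given $\e\in(0,1)$, call $\d\in(0,1)$ admissible if
$c_Y(\n_\d)\ge(1-\e)c_Y(X)$ for all $\d$-nets $\n_\d$ in $B_X$. The supremum of
the admissible numbers is denoted $\d_{X\hookrightarrow Y}(\e)$.
\end{definition}

\begin{theorem}[Bourgain's discretization theorem]\label{thm:main}
Let $X,Y$ be Banach spaces with $\dim X=n<\infty$ and $\dim Y\ge n$. Then for all
$\e\in(0,1)$,
\begin{equation}\label{eq:main}
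\d_{X\hookrightarrow Y}(\e)\ge e^{-(c_Y(X)/\e)^{16n}}\ge e^{-(n/\e)^{16n}}.
\end{equation}
\end{theorem}

The second inequality in~\eqref{eq:main} is the bound $c_Y(X)\le n$. It holds
because, by John's theorem~\cite{John}, any two $n$-dimensional normed spaces are
at Banach--Mazur distance at most $n$. The first inequality is proved here from
scratch, and the proof produces a linear embedding of $X$
(Proposition~\ref{prop:linear}).

Bourgain treated a fixed value of $\e$. The statement for all $\e$, with an
unspecified universal constant in place of $16$, appears in~\cite{GNS}; see
also~\cite[Ch.~9]{Ost}. That proof has two parts. First, the embedding of the net
is approximated by a compactly supported Lipschitz mapping, through Bourgain's
almost extension theorem as simplified by Begun~\cite{Beg}. Then $X$ is put in
John's position, and a series of estimates on the Poisson kernel shows that some
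Poisson evolute of this mapping has a well invertible derivative at some point.
Other proofs, based on affine approximation~\cite{LN,HLN,HN}, require $Y$ to be
at least superreflexive.

The purpose of this note is to show that both parts can be avoided. Take a net
$a_1,\ldots,a_N$ in $S_X$ and map a small cube of $\R^N$ into $B_X$ by
$t\mapsto\sum_jt_ja_j$. Smooth the given embedding in any reasonable way, and let
$T_Q$ be the average of its derivative over a box $Q\subseteq\R^N$. Every
direction that has to be tested is now an edge of $Q$, so $T_Qa_i$ is
\emph{exactly} an average of difference quotients. Hence $\|T_Qa_i\|_Y$ is never
too large, and it is not too small when $Q$ is a thin column in the $i$th
direction. If a cube fails in the direction $a_i$, we cut it into such columns
and find a smaller cube on which $\sum_j\|T_Qa_j\|_Y$ has increased by a definite
amount. This can happen only a bounded number of times.

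Several of the ingredients have precedents. The plan of looking for the embedding
among averaged derivatives, and of playing the convexity of the norm against a
long sequence of scales, is Bourgain's. Averages of increments were already used
by Ribe. Integration over opposite faces of a cube spanned by prescribed vectors
is the device behind the lifting theorem of Godefroy and
Kalton~\cite[Thm.~3.1]{GK}, and Jung~\cite[Thm.~C]{Jung} recently used such
averages with a dense set of directions. The smoothing in Lemma~\ref{lem:smooth}
is the usual partition of unity, as in~\cite[Sec.~3]{GNS}. What appears to be new
is the subdivision argument, which lets the cube replace both the almost extension
and the semigroup.

For $L_p$ targets a much coarser net suffices. This is a consequence of the
following theorem from~\cite{GNS}, which yields
$\d_{X\hookrightarrow L_p}(\e)\ge\kappa\e^2/n^{5/2}$ for $p\in[1,\infty)$, with
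$\kappa>0$ universal.

\begin{theorem}[Giladi--Naor--Schechtman]\label{thm:Lp}
Let $X,Y$ be Banach spaces with $\dim X=n<\infty$. Let $\e\in(0,1)$, $D\ge1$ and
$0<\d\le\e^2/(100n^2D)$, and suppose that $c_Y(\n_\d)\le D$ for some $\d$-net
$\n_\d$ in $B_X$. Let $\nu$ be the uniform probability measure on $\frac12B_X$.
Then there are a finite dimensional subspace $Z\subseteq Y$ and a linear operator
$T:X\to L_\infty(\nu,Z)$ such that for all $x\in X$,
$$
\frac{1-\e}{D}\|x\|_X\le\|Tx\|_{L_1(\nu,Z)}\le\|Tx\|_{L_\infty(\nu,Z)}
\le(1+\e)\|x\|_X.
$$
\end{theorem}

The original proof adapts a factorization argument of Johnson, Maurey and
Schechtman~\cite{JMS}. In Section~\ref{sec:Lp} we replace that argument by an
integration along chords. The proof of Theorem~\ref{thm:main} is contained in
Sections~\ref{sec:strategy} and~\ref{sec:lemmas} and does not use
Section~\ref{sec:Lp}.

\begin{remark}
We do not improve the doubly exponential order of Bourgain's bound. In the proof
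below, one exponential is the size of a net in $S_X$, which governs the number of
subdivisions. The other arises because each subdivision shrinks the cube by a
fixed factor.
\end{remark}

\section{The strategy of the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

Throughout, $X$ has dimension $n\ge 1$, the set $\n_\d$ is a $\d$-net in $B_X$,
and $D\ge1$. We are given a mapping $f:\n_\d\to Y$ with
\begin{equation}\label{eq:f}
\forall\, p,q\in\n_\d,\qquad \frac1D\|p-q\|_X\le\|f(p)-f(q)\|_Y\le\|p-q\|_X.
\end{equation}
The span $Z$ of $f(\n_\d)$ is finite dimensional, so all derivatives and integrals
below are those of ordinary calculus. The symbol $\E$ denotes a uniform average.
We will prove the following explicit form of the theorem.

\begin{proposition}\label{prop:linear}
Let $\e\in(0,1)$ and $K=(30D/\e)^{n+1}$. If $\d\le K^{-2K}$, then there is an
injective linear operator $T:X\to Y$ with $\|T\|\cdot\|T^{-1}\|\le D/(1-\e)$.
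\end{proposition}

We begin by replacing $f$ with a smooth mapping. No bound on its derivative is
claimed or needed.

\begin{lemma}\label{lem:smooth}
For every $\d>0$ and every $f$ as in~\eqref{eq:f}, there is a smooth $Z$-valued
mapping $g$, defined on a neighborhood of $B_X$, such that
\begin{equation}\label{eq:g}
\forall\, x,y\in B_X,\qquad
\frac1D\|x-y\|_X-8\d\le\|g(x)-g(y)\|_Y\le\|x-y\|_X+8\d.
\end{equation}
\end{lemma}

Fix such a $g$, and assume the hypotheses of Proposition~\ref{prop:linear}. Put
$\alpha=\e/(10D)$ and let $a_1,\ldots,a_N$ be an $\alpha$-net in $S_X$. The open
balls of radius $\alpha/2$ around the $a_i$ are disjoint and lie in
$(1+\alpha/2)B_X$, so $N\le(3/\alpha)^n$. Let $M$ be the integer part of
$K=(3/\alpha)^{n+1}$. Since $M\ge 3N/\alpha-1$ and $\d\le M^{-2M}$, we have
\begin{equation}\label{eq:parameters}
M\alpha\ge2N\qquad\text{and}\qquad 8\d\le\alpha M^{-M-1}.
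\end{equation}
Nothing else about $M$ and $\d$ will be used.

Define $\pi:\R^N\to X$ by $\pi(t)=\sum_{j=1}^Nt_ja_j$. As $N\le M$, the cube
$Q_0=[0,1/M]^N$ is mapped into $B_X$. By a \emph{box} we mean a product of $N$
closed intervals of positive length that is contained in $Q_0$, and by a
\emph{cube} a box with equal sides. To each box $Q$ we attach a linear operator
$T_Q:X\to Y$ and a number $\Phi(Q)\ge0$, namely
$$
T_Q=\E_{t\in Q}\,g'(\pi(t))\qquad\text{and}\qquad
\Phi(Q)=\sum_{j=1}^N\|T_Qa_j\|_Y.
$$
If $Q$ is cut into finitely many congruent boxes $R$, then $T_Q=\E_RT_R$, and
therefore
\begin{equation}\label{eq:convexity}
\forall\, j\in\{1,\ldots,N\},\qquad \|T_Qa_j\|_Y\le\E_R\|T_Ra_j\|_Y.
\end{equation}
The assumption on $f$ enters through the next lemma. It is proved in
Section~\ref{sec:lemmas}, together with Lemma~\ref{lem:smooth}.

\begin{lemma}\label{lem:box}
Let $Q$ be a box whose $i$th side has length $s\ge M^{-M-1}$. Then
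$$
\|T_Qa_i\|_Y\le1+\alpha.
$$
If moreover all the other sides of $Q$ have length at most $s/M$, then
$$
\|T_Qa_i\|_Y\ge\frac1D-4\alpha.
$$
\end{lemma}

It follows that a cube which fails in one direction can be traded for a smaller
cube with a larger value of $\Phi$.

\begin{lemma}\label{lem:increment}
Let $Q$ be a cube of side $s\ge M^{-M-1}$, and suppose that
$\|T_Qa_i\|_Y<1/D-5\alpha$ for some $i$. Then $Q$ contains a cube $Q'$ of side
$s/M$ with $\Phi(Q')\ge\Phi(Q)+\alpha$.
\end{lemma}

\begin{proof}
Divide every side of $Q$ except the $i$th into $M$ equal parts. This cuts $Q$ into
congruent columns $R$, and by Lemma~\ref{lem:box} each of them satisfies
$\|T_Ra_i\|_Y\ge\|T_Qa_i\|_Y+\alpha$. Adding~\eqref{eq:convexity} for all
$j\ne i$ gives $\E_R\Phi(R)\ge\Phi(Q)+\alpha$, so some column $R$ has
$\Phi(R)\ge\Phi(Q)+\alpha$. Cut this column into $M$ cubes of side $s/M$.
By~\eqref{eq:convexity} again, one of these cubes $Q'$ has $\Phi(Q')\ge\Phi(R)$.
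\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose that Lemma~\ref{lem:increment} applies to every cube of side at least
$M^{-M-1}$. Using it $M$ times, starting from $Q_0$, we reach a cube $Q_M$ of side
$M^{-M-1}$ with $\Phi(Q_M)\ge M\alpha\ge2N$. This is impossible, because
$\Phi(Q_M)\le(1+\alpha)N$ by Lemma~\ref{lem:box}. Hence there is a cube $Q$ of
side at least $M^{-M-1}$ to which Lemma~\ref{lem:increment} does not apply. For
$T=T_Q$ we then have
$$
\forall\, i\in\{1,\ldots,N\},\qquad \frac1D-5\alpha\le\|Ta_i\|_Y\le1+\alpha.
$$
Every $x\in S_X$ is within distance $\alpha$ of some $a_i$. Thus
$\|T\|\le1+\alpha+\alpha\|T\|$, which gives $\|T\|\le2$, and consequently
$$
\forall\, x\in S_X,\qquad
\frac{1-7\e/10}{D}=\frac1D-7\alpha\le\|Tx\|_Y\le1+3\alpha\le1+\frac{3\e}{10}.
$$
It remains to note that $(1+3\e/10)(1-\e)\le1-7\e/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
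Write $\lambda=c_Y(X)/\e$ and $\d=e^{-\lambda^{16n}}$. If $\d$ is not admissible,
then there are a $\d$-net $\n_\d$ and a number $D$ with
$1\le c_Y(\n_\d)<D<(1-\e)c_Y(X)$. In particular some $f$ satisfies~\eqref{eq:f},
and $\lambda>1/(\e(1-\e))\ge4$. Therefore
$K=(30D/\e)^{n+1}\le(\lambda^4)^{n+1}\le\lambda^{8n}$, and so
$\d\le e^{-K^2}\le K^{-2K}$. Proposition~\ref{prop:linear} now gives
$c_Y(X)\le D/(1-\e)$, contrary to the choice of $D$.
\end{proof}

\section{Proof of Lemma~\ref{lem:smooth} and Lemma~\ref{lem:box}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Choose a smooth $\psi:X\to[0,\infty)$ that is positive on $\d B_X$ and vanishes
outside $2\d B_X$, and set
$$
g(x)=\frac{\sum_{p\in\n_\d}\psi(x-p)f(p)}{\sum_{p\in\n_\d}\psi(x-p)}.
$$
The denominator is positive on $B_X$, hence on a neighborhood of $B_X$. Given
$x,y\in B_X$, pick $p,q\in\n_\d$ with $\|x-p\|_X\le\d$ and $\|y-q\|_X\le\d$. The
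vector $g(x)$ is a convex combination of values of $f$ at points within distance
$3\d$ of $p$, so $\|g(x)-f(p)\|_Y\le3\d$. Likewise $\|g(y)-f(q)\|_Y\le3\d$. Since
$\|p-q\|_X$ and $\|x-y\|_X$ differ by at most $2\d$, \eqref{eq:g} follows
from~\eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $E$ be the face of $Q$ on which the $i$th coordinate is smallest, and for
$t\in E$ put
$$
\Delta(t)=\frac{g(\pi(t)+sa_i)-g(\pi(t))}{s}.
$$
The points $\pi(t)$ and $\pi(t)+sa_i$ lie in $\pi(Q)\subseteq B_X$, and
$8\d\le\alpha s$ by~\eqref{eq:parameters}. So~\eqref{eq:g} gives
\begin{equation}\label{eq:quotient}
\frac1D-\alpha\le\|\Delta(t)\|_Y\le1+\alpha.
\end{equation}
Now $g'(\pi(t))a_i$ is the partial derivative of $g\circ\pi$ with respect to
$t_i$. Integrating in this variable first, we get
\begin{equation}\label{eq:faces}
T_Qa_i=\E_{t\in E}\,\Delta(t).
\end{equation}
Together with~\eqref{eq:quotient}, this proves the first assertion.

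If the other sides of $Q$ have length at most $s/M$, then all $t,u\in E$ satisfy
$\|\pi(t)-\pi(u)\|_X\le Ns/M\le\alpha s/2$. Two applications of the upper bound
in~\eqref{eq:g} show that
$$
\|\Delta(t)-\Delta(u)\|_Y\le\frac2s\left(\frac{\alpha s}{2}+8\d\right)\le3\alpha.
$$
By~\eqref{eq:faces}, $T_Qa_i$ is therefore within distance $3\alpha$ of
$\Delta(u)$, whose norm is at least $1/D-\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:Lp}}\label{sec:Lp}

To obtain a polynomial bound we average over balls instead of boxes. The first
inequality of the next lemma is a form of Begun's lemma~\cite{Beg}, and a sharper
version of the volume estimate in its proof is in~\cite[Sec.~5]{GNS}. The second
inequality is what replaces the factorization argument.

\begin{lemma}\label{lem:chords}
Let $B\subseteq X$ be a closed ball of radius $r>0$, and let $h$ be a smooth
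$Z$-valued mapping on a neighborhood of $B$. Suppose that $L\ge 1$ and $\eta>0$
satisfy
$$
\forall\, x,y\in B,\qquad
\frac1L\|x-y\|_X-\eta\le\|h(x)-h(y)\|_Y\le\|x-y\|_X+\eta.
$$
Then for every $a\in S_X$,
$$
\left\|\E_{x\in B}\,h'(x)a\right\|_Y\le1+\frac{n\eta}{r}
\qquad\text{and}\qquad
\E_{x\in B}\left\|h'(x)a\right\|_Y\ge\frac1L-\frac{n\eta}{r}.
$$
\end{lemma}

\begin{proof}
We may assume that $B=rB_X$. Choose linear coordinates in which $a$ is the last
basis vector. For $u\in\R^{n-1}$ let $\ell(u)$ be the length of the chord of $B$
above $u$, and put $P=\{u:\ell(u)>0\}$. Thus $\vol(B)=\int_P\ell(u)\,du$. For
$0<t<r$ we have $(1-t/r)B\subseteq B\cap(B+ta)$, so
$$
\int_P\min\{\ell(u),t\}\,du=\vol\big(B\smallsetminus(B+ta)\big)
\le\left(1-\left(1-\frac tr\right)^n\right)\vol(B)\le\frac{nt}{r}\vol(B).
$$
Dividing by $t$ and letting $t\to0$ yields $\vol_{n-1}(P)\le n\,\vol(B)/r$. The
integral of $h'(x)a$ along the chord above $u$ is the difference of the values of
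$h$ at its endpoints, so its norm lies between $\ell(u)/L-\eta$ and
$\ell(u)+\eta$. Both assertions follow by integrating over $u\in P$ and using the
triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $L=D/(1-\e/5)$. As $L>c_Y(\n_\d)$, Lemma~\ref{lem:smooth} provides a smooth
$g$ that satisfies~\eqref{eq:g} with $L$ in place of $D$. Put $r=8n\d/\e$, so that
$8\d\le r<1/2$, and define
$$
F(x)=\E_{y\in x+rB_X}\,g(y)\qquad(\|x\|_X<1-r).
$$
Then $F$ is smooth and $F'(x)=\E_{y\in x+rB_X}\,g'(y)$. The first inequality of
Lemma~\ref{lem:chords}, with $\eta=8\d$, gives $\|F'(x)\|\le1+\e$. Also
$\|F(x)-g(x)\|_Y\le r+8\d\le2r$, so $F$ satisfies the hypothesis of
Lemma~\ref{lem:chords} on $\frac12B_X$ with $\eta=5r$. By the second inequality of
that lemma, for every $a\in S_X$,
$$
\int\|F'(x)a\|_Y\,d\nu(x)\ge\frac1L-10nr
=\frac{1-\e/5}{D}-\frac{80n^2\d}{\e}\ge\frac{1-\e}{D}.
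$$
Hence the operator given by $(Ty)(x)=F'(x)y$, for $y\in X$ and $x\in\frac12B_X$,
has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beg} B.~Begun, \emph{A remark on almost extensions of Lipschitz
functions}, Israel J. Math. \textbf{109} (1999), 151--155.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric nonlinear
functional analysis. Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{Bou} J.~Bourgain, \emph{Remarks on the extension of Lipschitz maps
defined on discrete sets and uniform homeomorphisms}, in Geometrical aspects of
functional analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987,
157--167.

\bibitem{GNS} O.~Giladi, A.~Naor and G.~Schechtman, \emph{Bourgain's
discretization theorem}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012),
817--837; arXiv:1110.5368.

\bibitem{GK} G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces},
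Studia Math. \textbf{159} (2003), 121--141.

\bibitem{HM} S.~Heinrich and P.~Mankiewicz, \emph{Applications of ultrapowers to
the uniform and Lipschitz classification of Banach spaces}, Studia Math.
\textbf{73} (1982), 225--251.

\bibitem{HLN} T.~Hyt\"onen, S.~Li and A.~Naor, \emph{Quantitative affine
approximation for UMD targets}, Discrete Anal. (2016), Paper No.~6.

\bibitem{HN} T.~Hyt\"onen and A.~Naor, \emph{Heat flow and quantitative
differentiation}, J. Eur. Math. Soc. \textbf{21} (2019), 3415--3466.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary
conditions}, in Studies and essays presented to R.~Courant on his 60th birthday,
Interscience, 1948, 187--204.

\bibitem{JMS} W.~B. Johnson, B.~Maurey and G.~Schechtman, \emph{Non-linear
factorization of linear operators}, Bull. Lond. Math. Soc. \textbf{41} (2009),
663--668.

\bibitem{Jung} M.~Jung, \emph{Approximation properties of Banach spaces and their
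Lipschitz-free spaces}, preprint, 2026, arXiv:2612.10642.

\bibitem{LN} S.~Li and A.~Naor, \emph{Discretization and affine approximation in
high dimensions}, Israel J. Math. \textbf{197} (2013), 107--129.

\bibitem{Ost} M.~I. Ostrovskii, \emph{Metric embeddings: bilipschitz and coarse
embeddings into Banach spaces}, De Gruyter Stud. Math. 49, 2013.

\bibitem{Ribe} M.~Ribe, \emph{On uniformly homeomorphic normed spaces}, Ark. Mat.
\textbf{14} (1976), 237--244.

\end{thebibliography}
\end{document}
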